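# The classification of continuous and infinitesimal Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the continuous Hecke algebras and the infinitesimal Hecke algebras of Etingof, Gan and Ginzburg for every complex reductive group and every finite-dimensional representation. For a faithful representation, every infinitesimal Hecke algebra is a tensor product of an algebra with constant commutators and central quotients of finite W-algebras of zero, minimal or hook-type nilpotent elements. The proof rests on two Weitzenböck-type identities and a positivity argument.

## 1. Introduction

### The problem

Let $G$ be a complex reductive group, not necessarily connected, and let $V$ be a finite-dimensional representation. For a $G$-equivariant skew form $\kappa:V\times V\to\mathcal O(G)^*$, put
$$\mathcal H_\kappa=TV\rtimes\mathcal O(G)^*/([x,y]-\kappa(x,y)).$$
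By [EGG, Theorem 2.4], this algebra has the PBW property if and only if
$$(1-g)z\cdot\kappa(x,y)+(1-g)x\cdot\kappa(y,z)+(1-g)y\cdot\kappa(z,x)=0\tag{J}$$
in $V\otimes\mathcal O(G)^*$ for all $x,y,z\in V$. It is then called a *continuous Hecke algebra*.

Replacing $\mathcal O(G)^*$ by the subalgebra $\mathcal U(\mathfrak g)$ of distributions supported at $1$, and $G$-equivariance by $\mathfrak g$-equivariance, gives the *infinitesimal Hecke algebras*. Their PBW criterion is again (J). We write $\mathcal J(G,V)$ and $\mathcal J(\mathfrak g,V)$ for the two spaces of equivariant solutions.

Etingof, Gan and Ginzburg posed the determination of these spaces as one of the main problems of their paper, and left it open for infinite $G$. It is stated as open again in [Ts] and [FM].

### Previous results

- Drinfeld [Dr] solved the problem for finite groups; see also [RS].
- [EGG] treats $(Sp_{2n},\mathbb C^{2n})$ and shows that nondegenerate linear solutions come from symmetric pairs. For $V=U\oplus U^*$ with $U$ faithful, irreducible and not symplectic, it describes the solutions by invariant distributions on a possibly nonreduced scheme. These are computed for $GL_n$ and $O_n$.
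- Tsymbaliuk [Ts] solved the case $(SO_n,\mathbb C^n)$. Flake and Mackscheidt [FM] studied exterior powers in Deligne's interpolation category.
- The infinitesimal algebras of the three classical series were related to finite W-algebras in [LT] and [Ts].
- The Poisson analogue of (J) occurs in holonomy theory [CMS]. As a by-product of their classification of holonomies, Merkulov and Schwachhöfer [MS, Theorem C] listed the irreducible symplectic representations with a nonlinear solution. Cahen and Schwachhöfer [CS] described these representations uniformly.

We solve the problem in general. The classification of holonomies is not used.

### Results

A *pair* $(\mathfrak g,V)$ consists of $V$ and the Lie algebra $\mathfrak g\subset\mathfrak{gl}(V)$ of a reductive subgroup of $GL(V)$. The direct sum of two pairs is $(\mathfrak g\oplus\mathfrak g',V\oplus V')$. We identify $\mathcal U(\mathfrak g)$ with $S\mathfrak g$ by symmetrization. By Lemma 1 below, $\mathcal J(\mathfrak g,V)=\bigoplus_d\mathcal J_d$ is then graded by polynomial degree.

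We call the following pairs *elementary*.

| Type | Pair | Degrees |
|---|---|---|
| classical | $(\mathfrak{gl}_n,\mathbb C^n\oplus\mathbb C^{n*})$, $n\ge1$ | $0,1,2,\dots$ |
| classical | $(\mathfrak{sp}_{2n},\mathbb C^{2n})$, $n\ge1$ | $0,2,4,\dots$ |
| classical | $(\mathfrak{so}_n,\mathbb C^n)$, $n\ge3$ | $1,3,5,\dots$ |
| symmetric | any other isotropy pair of an irreducible symmetric pair $\mathfrak L=\mathfrak g\oplus V$ | $1$, and also $0$ if Hermitian |
| minimal | $(\mathfrak{sl}_2\oplus\mathfrak{so}_n,\mathbb C^2\otimes\mathbb C^n)$ for $n\ge3$, $(\mathfrak{sl}_2,S^3\mathbb C^2)$, $(\mathfrak{sp}_6,\wedge^3_0\mathbb C^6)$, $(\mathfrak{sl}_6,\wedge^3\mathbb C^6)$, $(\mathfrak{so}_{12},\mathbb C^{32})$, $(\mathfrak e_7,\mathbb C^{56})$ | $0,2$ |

An irreducible symmetric pair is a semisimple Lie algebra $\mathfrak L$ with a nontrivial involution that preserves no proper nonzero ideal. Either $V$ is irreducible and orthogonal, or the pair is Hermitian. In the Hermitian case $V=U\oplus U^*$, where $U$ is irreducible and the centre of $\mathfrak g$ acts nontrivially on it.

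The minimal pairs come from the decompositions $\mathfrak L=\mathfrak{sl}_2\oplus\mathfrak g\oplus(\mathbb C^2\otimes V)$ under a long root $\mathfrak{sl}_2$, for $\mathfrak L$ simple and not of type A or C.

**Theorem A.**

1. *For an elementary pair, $\dim\mathcal J_d=1$ in the listed degrees, and $\mathcal J_d=0$ in all others.*
2. *Every pair is uniquely a direct sum $(\mathfrak g_0,V_0)\oplus\bigoplus_{j\ge1}(\mathfrak g_j,V_j)$, where the pairs with $j\ge1$ are elementary and $(\mathfrak g_0,V_0)$ has no elementary summand. Moreover,*
$$\mathcal J(\mathfrak g,V)=(\wedge^2V_0^*)^{\mathfrak g_0}\oplus\bigoplus_{j\ge1}\mathcal J(\mathfrak g_j,V_j).$$
3. *If $\operatorname{Lie}G=\mathfrak n\oplus\mathfrak g$, where $\mathfrak n$ is the kernel of the action on $V$, then $\mathcal J(\operatorname{Lie}G,V)=Z(\mathcal U(\mathfrak n))\otimes\mathcal J(\mathfrak g,V)$.*

For example, $(\mathfrak{so}_n,\wedge^e\mathbb C^n)$ with $2\le e<n/2$ has no nonzero solution of degree at least $2$. So the additional families for even $e$ in the main theorem of [FM] cannot specialize to such solutions.

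**Corollary B.** *Every infinitesimal Hecke algebra of a pair is a tensor product of one with constant $\kappa$ and algebras of the following kind: a finite W-algebra $\mathcal U(\mathfrak L,e)$ in which some central elements (possibly none) are specialized to scalars. Here $e$ is zero, or minimal, or has a single nontrivial Jordan block in a classical Lie algebra $\mathfrak L$.*

To state the result for groups, let $\operatorname{Av}$ denote averaging over a maximal compact subgroup of $G$. It preserves (J).

For a classical summand $(\mathfrak g_j,V_j)$, let $G_j$ be the corresponding group $GL_n$, $Sp_{2n}$ or $SO_n$. Choose a semisimple $h\in\mathfrak g_j$ with eigenvalues $1,-1,0,\dots,0$, and a 2-form $\omega_h$ with kernel $\ker h$. For $\phi\in\mathcal O(\mathbb C^\times)^*$ put
$$r(\phi)=\operatorname{Av}_{G_j}\big((t\mapsto t^h)_*\phi\otimes\omega_h\big).$$
Let $\widehat{\mathcal J}_j$ be the image of $r$. By Lemma 2, it is isomorphic to the space of all, even or odd distributions on $\mathbb C^\times$ in the three respective cases. Parity refers to $t\mapsto t^{-1}$. For the other elementary summands put $\widehat{\mathcal J}_j=\mathcal J(\mathfrak g_j,V_j)$.

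For a semisimple $s\in G$ with $\operatorname{rk}(1-s)=2$, put $P_s=\operatorname{im}(1-s)$, and let $\omega_s$ be a 2-form with kernel $V^s$.

**Theorem C.** *Let $G\subset GL(V)$ be reductive. Let $\Sigma$ be the set of conjugacy classes of semisimple $s$ such that $\operatorname{rk}(1-s)=2$, the centralizer of $s$ acts trivially on $\wedge^2P_s$, and $s$ lies in no classical $G_j$. Then $\Sigma$ is finite, and*
$$\mathcal J(G,V)=\Big((\wedge^2V_0^*)^{\mathfrak g_0}\oplus\bigoplus_{j\ge1}\widehat{\mathcal J}_j\Big)^{G/G^0}\oplus\bigoplus_{[s]\in\Sigma}\mathbb C\operatorname{Av}(\delta_s\otimes\omega_s).$$
*Each summand indexed by $\Sigma$ is nonzero.*

For finite $G$ this is Drinfeld's theorem. For connected $G$ it shows that there are infinitely many parameters exactly when a classical pair splits off.

Now let $V$ be arbitrary, with kernel $N\subset G$. Let $\bar{\mathfrak g}$ be a $G$-stable complement to $\operatorname{Lie}N$ in $\operatorname{Lie}G$. For $s$ semisimple with $\operatorname{rk}(1-s)=2$, put
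$$G(s)=\{g\in G:\ gP_s=P_s,\ g|_{V^s}=1\}.$$
The decompositions $V=P_s\oplus V^s$ form finitely many $G$-orbits (Section 7). Choose $s_1,\dots,s_m$ representing them.

**Theorem D.** *For every reductive $G$ and every $V$, the space $\mathcal J(G,V)$ is spanned by the following solutions:*

- *$\operatorname{Av}(\mu*\kappa)$, where $\mu\in\mathcal O(N)^*$ and $\kappa\in\mathcal J_d(\bar{\mathfrak g},V)$ with $d\le2$;*
- *$\operatorname{Av}(\phi\otimes\omega_{s_i})$, where $\phi\in\mathcal O(G(s_i))^*$ and $1\le i\le m$.*

## 2. Linearization and the classical pairs

Let $(e_a)$ be a basis of $\mathfrak g$. Write $\xi_a$ for $e_a$ regarded as a generator of $S\mathfrak g$, and put $\partial_a=\partial/\partial\xi_a$. Let $D=\sum e_a\partial_a$. This is a matrix whose entries are commuting differential operators. Thus
$$Dz\cdot f=\sum e_az\otimes\partial_af,\qquad \kappa(Dx,y)=\sum\partial_a\kappa(e_ax,y).$$

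**Lemma 1.** *For a skew form $\kappa$ with values in $\mathcal U(\mathfrak g)\cong S\mathfrak g$, condition (J) is equivalent to*
$$Dz\cdot\kappa(x,y)=Dx\cdot\kappa(z,y)+Dy\cdot\kappa(x,z).\tag{1}$$

*Proof.* Regard $S\mathfrak g$ as the space of distributions on $\mathfrak g$ supported at $0$. Symmetrization is then $\exp_*$, and multiplication by the matrix-valued function $A\mapsto A|_V$ is $D$. We have $1-e^A=u(A)A$ for an invertible matrix power series $u$. Multiplying (J) by $u^{-1}$ gives (1). ∎

Equation (1) is the Jacobi identity for the Poisson brackets of [CMS]. So Theorem A also classifies the polynomial brackets of that kind.

We will use the following observation. If $Dz\cdot f=0$ for all $z$ in a subspace $W$, then
$$f\in S\mathfrak h,\qquad\text{where }\mathfrak h=\{A\in\mathfrak g:AW=0\}.\tag{2}$$
Indeed, $f$ is killed by the derivatives along $\mathfrak h^\perp\subset\mathfrak g^*$.

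The next construction is essentially that of [EGG, §4] and [Ts, §3].

**Lemma 2.** *For a classical pair, $r(\phi)$ satisfies (J). For $GL_n$, the map $r$ is injective. For $Sp_{2n}$, it is injective on even distributions and kills odd ones. For $SO_n$, it is injective on odd distributions and kills even ones. In particular, $\operatorname{Av}(h^d\otimes\omega_h)$ is a nonzero element of $\mathcal J_d$ in each listed degree.*

*Proof.* For $g=t^h$, the cyclic sum of $\omega_h(x,y)(1-g)z$ is an alternating trilinear map on the plane $V/\ker h$. It therefore vanishes, which proves (J).

Let $\pi\in V\otimes V$ be the identity of $\mathbb C^n\otimes\mathbb C^{n*}$ in the first case, and the inverse of the invariant form in the other two. For suitable $(\pm1)$-eigenvectors $v_\pm$ of $h$,
$$\pi\in v_+\otimes v_-+\epsilon\,v_-\otimes v_++(\ker h)^{\otimes2},$$
where $\epsilon=0,-1,1$ respectively. The value of $r(\phi)$ on the equivariant map $g\mapsto(g^k\otimes1)\pi$ is
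$$\omega_h(v_+,v_-)\,\phi(t^k-\epsilon t^{-k}),\qquad k\in\mathbb Z.$$
This gives the injectivity statements.

A Weyl group element sending $h$ to $-h$ preserves $\omega_h$ in the symplectic case and negates it in the orthogonal case. This gives the vanishing statements. Finally, take $\phi=(t\partial_t)^d|_{t=1}$. ∎

We recognize classical pairs by the following criterion.

**Lemma 3.** *Let $(\mathfrak g,V)$ be a pair with Cartan subalgebra $\mathfrak t$. Suppose that $h\in\mathfrak t$ has eigenvalues $1,-1,0,\dots,0$, and that $\mathfrak t$ acts on $\operatorname{im}h$ with trace zero. Then $h$ lies in a classical direct summand.*

*Proof.* Choose positive roots so that $h$ is dominant. The eigenvectors $v_+$ and $v_-$ are then a highest and a lowest weight vector, and their weights are opposite. They generate irreducible submodules $U$ and $U'\cong U^*$.

The element $h$ vanishes on an invariant complement to $W=U+U'$, and so does the ideal it generates. Such an element generates each classical algebra as an ideal. It therefore suffices to show that the image $\mathfrak q$ of $\mathfrak g$ in $\mathfrak{gl}(W)$ is classical.

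Let $\mathfrak a\supset\mathfrak q$ be $\mathfrak{gl}(U)$ if $U\ne U'$, and the isometry algebra of the invariant form on $U$ if $U=U'$. Grade both algebras by $\operatorname{ad}h$. Irreducibility gives $\mathfrak q_{-1}v_+=\ker h|_U$, and in all cases $\dim\mathfrak a_{\pm1}=\dim\ker h|_U$. Since $\dim\mathfrak q_1=\dim\mathfrak q_{-1}$, we get $\mathfrak q_{\pm1}=\mathfrak a_{\pm1}$.

These two spaces and $h$ generate $\mathfrak a$, unless $U=U'$ has dimension $2$. In that case irreducibility gives $\mathfrak q=\mathfrak{sp}_2$. ∎

**Lemma 4.** *Let $V$ be irreducible and self-dual, with highest weight $\lambda\neq0$. The pair is classical if either $2\lambda$ is a root, or $A^3\in\mathfrak g$ for all $A\in\mathfrak g$.*

*Proof.* Define $h\in\mathfrak t$ by $\mu(h)=(\mu,\lambda)/(\lambda,\lambda)$, using the Killing form. It has simple eigenvalues $\pm1$, at the weights $\pm\lambda$. Its other eigenvalues lie in $(-1,1)$.

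If $2\lambda$ is a root, then $h$ is its coroot, so the other eigenvalues are $0$. If $\mathfrak g$ is closed under cubes, replace $h$ by $\lim_k h^{3^k}\in\mathfrak t$. In both cases Lemma 3 applies. ∎

## 3. Two Weitzenböck identities

Fix a pair, a compact form $\mathfrak k$ of $\mathfrak g$, and a $\mathfrak k$-invariant Hermitian product on $V$. We use the invariant form
$$\beta(A,A')=\operatorname{tr}_V(AA')+\operatorname{tr}_{\mathfrak g}(\operatorname{ad}A\operatorname{ad}A'),$$
which is positive definite on $i\mathfrak k$. Products of weights refer to $\beta$.

Write $\mathfrak g=\bigoplus\mathfrak s_i$ as the sum of its centre and its simple ideals. On $\mathfrak s_i$ the trace form of $V$ equals $w_i\beta$, with $0<w_i\le1$. Choose a $\beta$-orthonormal basis $(e_a)$ of $i\mathfrak k$ adapted to this decomposition, and put $w_a=w_i$ for $e_a\in\mathfrak s_i$.

Define $c=\sum e_a^2\in\operatorname{End}V$. Define also the following $\mathfrak g$-invariant operators on $S\mathfrak g$:
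$$\mathsf E=\sum w_a\xi_a\partial_a,\qquad\mathsf C=\sum(\operatorname{ad}e_a)^2,\qquad\Delta=\operatorname{tr}D^2=\sum w_a\partial_a^2 .$$

The operators $\mathsf E$ and $\mathsf C$ commute. They are self-adjoint for the Hermitian product $\langle f,f'\rangle=(\overline{f'}(\partial)f)(0)$. We have $\mathsf C\ge0$, and $\mathsf E>0$ in positive degrees.

On $\mathfrak s_i$ the Killing form is $(1-w_i)\beta$, so $\mathsf C=1-w_i$ there. Hence
$$\mathsf E+\mathsf C=1\ \text{ in degree }1,\qquad\sum_ae_ae_be_a=\Big(c-\frac{1-w_b}2\Big)e_b.\tag{3}$$

Let $\mathcal F$ be the space of all equivariant bilinear maps $F:V\times V\to S\mathfrak g$. The structure constants in the basis $(e_a)$ are totally skew. Therefore $\sum\xi_a\operatorname{ad}e_a=0=\sum\partial_a\operatorname{ad}e_a$ on $S\mathfrak g$. This gives the second equality in each of the following definitions:
$$\begin{aligned}\mathsf XF(x,y)&=\textstyle\sum\xi_aF(e_ax,y)=-\sum\xi_aF(x,e_ay),\\ \mathsf DF(x,y)&=F(Dx,y)=-F(x,Dy).\end{aligned}$$
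Both operators preserve $\mathcal F$, and both interchange symmetric and skew forms.

**Proposition 5.** *Let $\kappa\in\mathcal J(\mathfrak g,V)$ and $B=\mathsf D\kappa$. Then $\Delta\kappa=2\mathsf DB$, and*
$$(\mathsf E+\mathsf C)\kappa=2\mathsf XB.\tag{I}$$
*If $c$ is a scalar, then also*
$$(\mathsf E+\mathsf C+2c-1)B=\mathsf X\Delta\kappa.\tag{II}$$

*Proof.* Define operators on $\mathcal F$ by
$$\mathsf N_1F(x,y)=\sum\xi_aF(e_aDx,y),\qquad\mathsf N_2F(x,y)=\sum\xi_aF(x,e_aDy).$$
Let $c_1$ and $c_2$ denote the action of $c$ on the first and second argument. We compute $\mathsf{DX}$ in three ways: with both operators in the first argument, with both in the second, and with one in each. This gives
$$\mathsf{DX}=\mathsf N_1+c_1=\mathsf N_2+c_2=\mathsf{XD}+\tfrac12(c_1+c_2-\mathsf C).\tag{4}$$
The last equality uses $2\sum F(e_ax,e_ay)=(\mathsf C-c_1-c_2)F(x,y)$.

Apply $T\in\operatorname{End}V$ to (1) and take the trace in $z$:
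$$\operatorname{tr}(TD)\,\kappa(x,y)=\kappa(TDx,y)+\kappa(x,TDy).\tag{5}$$
Taking $T=D$ gives $\Delta\kappa=2\mathsf D^2\kappa$. Taking $T=e_a$, multiplying by $\xi_a$ and summing gives $\mathsf E\kappa=(\mathsf N_1+\mathsf N_2)\kappa$. By (4), this is (I).

Now let $c$ be a scalar. In (5), take $T=e_a$ and replace $x$ by $Dx$. Multiply by $\xi_a$ and sum. The result is
$$\mathsf EB=Y+\mathsf N_2B,\qquad\text{where }Y(x,y)=\sum\xi_a\kappa(e_aD^2x,y).\tag{6}$$

Put $B'(x,y)=\sum w_a\partial_a\kappa(e_ax,y)$. Move $\xi_a$ to the left in
$$\mathsf D^2\mathsf X\kappa(x,y)=\sum\partial_{b}\partial_{b'}\,\xi_a\,\kappa(e_ae_be_{b'}x,y).$$
Using (3), we obtain
$$\mathsf D^2\mathsf X\kappa=Y+2cB-\tfrac12(B-B').$$
On the other hand, (I) and (4) give $2\mathsf{DX}\kappa=(\mathsf E+2c)\kappa$. Applying $\mathsf D$ yields
$$2\mathsf D^2\mathsf X\kappa=(\mathsf E+2c)B+B'.$$
The terms $B'$ cancel when we compare these two formulas, and we get $2Y=(\mathsf E+1-2c)B$.

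Finally, $2\mathsf N_2B=\mathsf X\Delta\kappa-\mathsf CB$ by (4). Substituting into (6) proves (II). ∎

Suppose that $V$ has a nondegenerate invariant form $b$. Put $A=\sum\xi_ae_a$, and regard $S\mathfrak g$ as the polynomial functions of $A\in\mathfrak g$. We write elements of $\mathcal F$ as matrix-valued polynomials, by $F(x,y)=b(F(A)x,y)$. In this notation $(\mathsf XF)(A)=F(A)A$.

The next lemma consists of two standard facts about curvature tensors.

**Lemma 6.** *Let $\kappa\in\mathcal J_d$ with $d\ge1$. If $b$ is symmetric, then $\kappa(A)\in\mathfrak g$. If $b$ is skew, then $B(A)\in\mathfrak g$.*

*Proof.* Let $b$ be symmetric. The tensor $b(Dz,u)\kappa(x,y)$ is skew in $(x,y)$ and in $(z,u)$, and it satisfies the first Bianchi identity. It is therefore symmetric under interchange of the two pairs. Thus $\sum e_a\otimes\partial_a\kappa(A)$ is a symmetric tensor. So each $\partial_a\kappa(A)$ lies in $\mathfrak g$, and Euler's formula gives the claim.

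Let $b$ be skew, with Darboux basis $p_i,p_i'$, and put $f=\sum\kappa(p_i,p_i')$. Set $(x,y)=(p_i,p_i')$ in (1), sum over $i$, and apply $b(\cdot,u)$. This gives
$$b(Dz,u)f=-\kappa(z,Du)=B(z,u).$$
Hence $B(A)=\sum(\partial_af)e_a\in\mathfrak g$. ∎

## 4. Descent

Call a solution $\kappa$ *basic* in either of two cases:

- $V$ is irreducible;
- $V=U\oplus U'$ with $U$ and $U'$ irreducible, and $\kappa$ vanishes on $U\times U$ and on $U'\times U'$.

In the second case we call $\kappa$ *mixed*. By (1), invariant differential operators with constant coefficients send solutions to solutions.

**Proposition 7.** *Let $V$ be irreducible. Then $\Delta:\mathcal J_d\to\mathcal J_{d-2}$ is injective for $d\ge2$, and $\dim\mathcal J_d\le1$ for all $d$. If $\mathcal J_d\ne0$, then $V$ is symplectic for even $d$ and orthogonal for odd $d$.*

*Proof.* The centre of $\mathfrak g$ acts by scalars, so it is zero if $\mathcal F\neq0$. We may thus assume that $\mathfrak g$ is semisimple and nonzero. Then $c$ is a positive scalar.

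We first show that
$$2c\ge1-2w_i\quad\text{for every }i.\tag{7}$$
Let $U\subset V$ be a nontrivial irreducible $\mathfrak s_i$-submodule. Let $\lambda$ and $\mu$ be its highest and lowest weights, and put $\nu=\lambda-\mu$. The Casimir operator of $\mathfrak s_i$ acts on $U$ by a scalar $c'\le c$.

On $U\otimes U^*$, which contains $\mathfrak s_i$, the largest Casimir eigenvalue occurs at the highest weight $\nu$. Hence
$$1-w_i\le2c'-2(\lambda,\mu)\le2c+\tfrac12|\nu|^2.$$
Let $h_\nu$ be the element dual to $\nu$. Then
$$w_i|\nu|^2=\operatorname{tr}_Vh_\nu^2\ge(\lambda,\nu)^2+(\mu,\nu)^2\ge\tfrac12|\nu|^4.$$
So $\frac12|\nu|^2\le w_i$, and (7) follows.

Put $\mathsf L=\mathsf E+\mathsf C+2c-1$. Consider a component of $S\mathfrak g$ of positive degree that is homogeneous in each $\mathfrak s_i$.

- If its degree in some $\mathfrak s_i$ is $1$, then $\mathsf E+\mathsf C\ge1$ on it, so $\mathsf L>0$.
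- Otherwise its degree in some $\mathfrak s_i$ is at least $2$. Then $\mathsf E\ge2w_i$, and (7) gives $\mathsf L\ge\mathsf C$.

So in positive degrees the kernel of $\mathsf L$ consists of invariants.

Let $d\ge2$ and $\Delta\kappa=0$. By (II), $B$ takes invariant values. By Schur's lemma, either $B=0$, or $B=fb$ with $b$ a nondegenerate invariant form and $f$ of degree $d-1$. In the second case, $\mathsf DB=0$ says that $\sum(\partial_af)e_a=0$, so $f=0$. Thus $B=0$, and (I) gives $\kappa=0$.

By (I), $\mathsf D$ is injective on $\mathcal J_1$. Since $2\mathsf D^2=\Delta$ on solutions, $\mathsf D^d$ embeds $\mathcal J_d$ in the space of invariant bilinear forms on $V$. The image consists of skew forms for even $d$ and of symmetric forms for odd $d$. ∎

**Proposition 8.** *Let $\kappa\ne0$ be a mixed solution of degree $d$. Then $U'\cong U^*$, and $\kappa$ is unique up to a scalar. There are nonzero mixed solutions of all lower degrees. If $d\ge2$, then $\mathfrak g=\mathfrak{gl}(U)$.*

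*Proof.* For $x,z\in U$ and $y\in U'$, equation (1) reads $Dz\cdot\kappa(x,y)=Dx\cdot\kappa(z,y)$. Taking the trace over $z\in U$ gives
$$\tau\kappa=B\ \text{ on }U\times U',\qquad\text{where }\tau=\operatorname{tr}_UD.$$
By (I), $\tau$ is injective on mixed solutions of positive degree. Hence $\tau^d\kappa$ is a nonzero invariant pairing of $U$ with $U'$. This proves all the claims but the last.

Use this pairing to write forms on $U\times U'$ as $\operatorname{End}U$-valued polynomials. By (I) and (3),
$$\tau^{d-1}\kappa=2A,\qquad(\mathsf E+\mathsf C)\tau^{d-2}\kappa=4A^2.$$
Lemma 6, applied to the symmetric form on $U\oplus U^*$, shows that $\tau^{d-2}\kappa$ takes values in $\mathfrak g\subset\operatorname{End}U$. Hence $A^2\in\mathfrak g$ for all $A\in\mathfrak g$. So $\mathfrak g$ is a nonzero irreducible associative subalgebra of $\operatorname{End}U$, and Burnside's theorem applies. ∎

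**Lemma 9.** *A nonzero basic solution of degree $d\ge1$ does not take values in $S\mathfrak h$ for any proper subspace $\mathfrak h\subset\mathfrak g$.*

*Proof.* In the irreducible case, $\mathsf D^{d-1}\kappa$ is a nonzero multiple of the matrix $A$. This follows from (I) in degree $1$ when $d$ is odd, and from (II) in degree $2$ when $d$ is even. In the mixed case, $\tau^{d-1}\kappa=2A$. The entries of $A$ span $\mathfrak g$, while differentiation preserves $S\mathfrak h$. ∎

## 5. Degrees one and two

The degree one argument is that of [EGG, §2.4].

**Proposition 10.** *A pair with a nonzero basic solution of degree $1$ is the isotropy pair of an irreducible symmetric pair.*

*Proof.* The solution makes $\mathfrak L=\mathfrak g\oplus V$ a Lie algebra with an involution. Its Killing form restricts to $\beta$ on $\mathfrak g$, and $\mathfrak g\perp V$. The radical of the Killing form is therefore an ideal contained in $V$. Such an ideal lies in the radical of $\kappa$, which is zero. So $\mathfrak L$ is semisimple.

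In the mixed case, the derivation equal to $1,0,-1$ on $U,\mathfrak g,U'$ is inner. It is given by a central element of $\mathfrak g$, so $U\not\cong U'$. In both cases, then, $V$ is not a $\kappa$-orthogonal sum of two nonzero submodules. Since $V$ is faithful, $\mathfrak L$ has no proper nonzero stable ideal. ∎

Now let $\omega$ be an invariant symplectic form on $V$, and let $(\,,)'$ be a nondegenerate invariant symmetric form on $\mathfrak g$. Define $u\circ v=v\circ u\in\mathfrak g$ by $(A,u\circ v)'=\omega(Au,v)$. Consider the identity
$$(z\circ u)v-(z\circ v)u=-\omega(u,v)z+\tfrac12\omega(z,u)v-\tfrac12\omega(z,v)u.\tag{8}$$

By [CS, §2.2], a pair admits forms satisfying (8) if and only if it comes from a long root decomposition $\mathfrak L=\mathfrak{sl}_2\oplus\mathfrak g\oplus(\mathbb C^2\otimes V)$ of a simple Lie algebra. (Their form on $\mathfrak g$ is $-\frac12$ times ours.) Type A gives $\mathfrak{gl}_n$, type C gives $\mathfrak{sp}_{2n}$, and the remaining types give the minimal pairs. The form $(\,,)'$ is then the restriction of a positive multiple of the Killing form of $\mathfrak L$.

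Given (8), identify $\mathfrak g^*$ with $\mathfrak g$ by $(\,,)'$, write $M\in\mathfrak g$ for the variable, and put
$$\kappa_2(u,v)=\omega(M^2u,v)+\tfrac12(M,M)'\,\omega(u,v).\tag{9}$$
This is a solution, as is known from [MS, CS]. To check it, note that the gradient of $\kappa_2(u,v)$ is
$$R(u,v)=Mu\circ v-u\circ Mv+\omega(u,v)M.$$
By (8) and the symmetry of $\omega(Mu,v)$,
$$\sum_{\rm cyc}R(u,v)z=\tfrac12\sum_{\rm cyc}\big(\omega(Mu,v)z-\omega(Mu,z)v\big)=0.$$
The solution is nonzero because $M^2+\frac12(M,M)'$ is positive definite for $0\neq M\in i\mathfrak k$.

**Proposition 11.** *If $V$ is irreducible and $\mathcal J_2\ne0$, then $\mathfrak g=\mathfrak{sp}(V)$ or the pair is minimal.*

*Proof.* Let $0\ne\kappa\in\mathcal J_2$. By Proposition 7, $\omega=\Delta\kappa/(2c)$ is a symplectic form. By (II), (3) and (I),
$$B=\mathsf X\omega,\qquad\kappa=2(\mathsf E+\mathsf C)^{-1}q,\qquad\text{where }q(u,v)=\omega(A^2u,v).$$

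*Step 1: an inequality.* Define an antilinear map $J$ by $\langle u,v\rangle=\omega(u,Jv)$. It commutes with $\mathfrak k$. After rescaling the Hermitian product we have $J^2=-1$. Then $q(Ju,Jv)=\overline{q(u,v)}$, where the bar conjugates the coefficients in the variables $\xi_a$.

Replacing $x$ by $Dx$ in (1) gives
$$D^2x\cdot\kappa(z,y)=Dz\cdot B(x,y)-Dy\cdot B(x,z).$$
Put $z=u$, $y=v$, $x=Ju$, and apply $\omega(\cdot,Jv)$. We obtain
$$2\big\langle(\mathsf E+\mathsf C)^{-1}q(u,v),\,q(u,v)\big\rangle=\sum_a|\langle e_au,v\rangle|^2-\sum_a\langle e_au,u\rangle\langle e_av,v\rangle.$$
The operator $\mathsf E+\mathsf C$ is positive definite on $S^2\mathfrak g$. So for unit weight vectors $u,v$ of weights $\mu,\nu$,
$$(\mu,\nu)\le\sum_a|\langle e_au,v\rangle|^2,\qquad\text{with equality only if }q(u,v)=0.\tag{10}$$

Let $v_+$ be a unit highest weight vector, of weight $\lambda$. Then $v_-=Jv_+$ is a lowest weight vector, of weight $-\lambda$, and $\omega(v_+,v_-)=1$.

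*Step 2: $V=\mathfrak gv_++\mathfrak gv_-$.* Call the right side $W$. It is stable under $J$ and $\mathfrak t$. So its Hermitian and symplectic orthogonal complements agree, and this complement $W^\perp$ is spanned by weight vectors.

Let $v\in W^\perp$ be a unit vector of weight $\nu$. By (10), $(\pm\lambda,\nu)\le0$. Both inequalities must be equalities, so $\omega(A^2v_\pm,v)=0$ for all $A$. Thus $A^2v_\pm\in W$. Polarizing, and using $[A,A']v_\pm\in W$, we see that $W$ is a submodule. So $W=V$.

If $2\lambda$ is a root, Lemma 4 gives $\mathfrak g=\mathfrak{sp}(V)$. Assume from now on that it is not. Then $\omega(\mathfrak gv_+,v_+)=0$ by weights, and so
$$2\omega(Av_+,A'v_+)=\omega([A,A']v_+,v_+)=0.$$
Hence $\mathfrak gv_+$ and $\mathfrak gv_-=J\mathfrak gv_+$ are complementary Lagrangian subspaces. They are orthogonal for the Hermitian product.

*Step 3: the products $(\lambda,\gamma)$.* Let $\Gamma$ be the set of roots $\gamma$ with $(\lambda,\gamma)>0$. Choose root vectors with $e_{-\gamma}=e_\gamma^*$ and $\beta(e_\gamma,e_{-\gamma})=1$. For $\gamma\in\Gamma$,
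$$\|e_{-\gamma}v_+\|^2=(\lambda,\gamma)=-\omega(e_{-\gamma}v_+,e_\gamma v_-).$$

Apply (10) to $v_+$ and the unit vector along $e_{-\gamma}v_+$. It gives $(\lambda,\lambda-\gamma)\le(\lambda,\gamma)$.

Next apply it to $v_+$ and the unit vector along $e_\gamma v_-$. The right side of (10) is then $0$. The inequality is strict, because for $h\in\mathfrak t$ the number
$$\omega\big((he_{-\gamma}+e_{-\gamma}h)v_+,\,e_\gamma v_-\big)=-(2\lambda-\gamma)(h)\,(\lambda,\gamma)$$
is not always zero. So $(\lambda,\gamma-\lambda)<0$. Together, the two inequalities give
$$\tfrac12|\lambda|^2\le(\lambda,\gamma)<|\lambda|^2\qquad(\gamma\in\Gamma).$$

Expand the highest root of a simple ideal in simple roots. The bounds show that exactly one of these simple roots lies in $\Gamma$, and that its coefficient is $1$. Therefore $(\lambda,\gamma)$ is constant on the roots in $\Gamma$ that belong to a given simple ideal.

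Rescaling $\beta$ on each simple ideal, we obtain an invariant form $(\,,)'$ with $(\lambda,\gamma)'=1$ for all $\gamma\in\Gamma$.

*Step 4: identity (8).* Renormalize the root vectors so that $(e_\gamma,e_{-\gamma})'=1$, and write $u\wedge v=u\otimes v-v\otimes u$. By Step 2, the invariant bivector $\pi=\sum p_i\wedge p_i'$ of a Darboux basis is
$$\pi=v_+\wedge v_--\sum_{\gamma\in\Gamma}e_{-\gamma}v_+\wedge e_\gamma v_-.$$
Let $\Omega\in\mathfrak g\otimes\mathfrak g$ be the Casimir tensor of $(\,,)'$, and put $\sigma=(\lambda,\lambda)'-1$. Then
$$\Omega(v_+\wedge v_-)=-(\lambda,\lambda)'\,v_+\wedge v_-+\sum_{\gamma\in\Gamma}e_{-\gamma}v_+\wedge e_\gamma v_-=-\sigma\,v_+\wedge v_--\pi.$$
The vector $v_+\otimes v_-$ generates the module $V\otimes V$. Hence
$$\Omega(u\wedge v)=-\sigma\,u\wedge v-\omega(u,v)\pi\qquad\text{for all }u,v.$$
Contracting the first factor with $\omega(\cdot,z)$ gives
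$$(z\circ u)v-(z\circ v)u=-\omega(u,v)z+\sigma\omega(z,u)v-\sigma\omega(z,v)u.$$
The cyclic sum of the left side is zero. That of the right side is $(2\sigma-1)\sum_{\rm cyc}\omega(u,v)z$. Since $\dim V=2+2|\Gamma|\ge4$, we get $\sigma=\frac12$. This is (8).

Type A is excluded because $V$ is irreducible, and the proposition follows. ∎

## 6. Higher degrees, and the proof of Theorem A

**Proposition 12.** *If $V$ is irreducible and $\mathcal J_d\ne0$ for some $d\ge3$, then the pair is classical.*

*Proof.* By Proposition 7 we may assume that $d=3$ or $d=4$. Let $0\ne\kappa\in\mathcal J_d$. By Lemma 4, it suffices to prove that $A^3\in\mathfrak g$ for all $A\in\mathfrak g$.

*The case $d=3$.* Use the symmetric form $b=\mathsf D\Delta\kappa$. Applied to the solution $\Delta\kappa$, identity (I) gives $\Delta\kappa=2A$, and (II) gives $2c=1$. Applied to $\kappa$, identity (II) therefore reads
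$$(\mathsf E+\mathsf C)B=2A^2.$$

Put $\kappa_a=\partial_a\kappa(A)$. It lies in $\mathfrak g$ by Lemma 6. The two expressions for $\mathsf D$ give $B=\sum\kappa_ae_a=\sum e_a\kappa_a$. For fixed $T\in\mathfrak g$, equation (5) gives
$$\operatorname{tr}(TD)\kappa=\sum(\kappa_aTe_a+e_aT\kappa_a).$$
Consequently
$$BT+TB=\sum[\kappa_a,[e_a,T]]+\operatorname{tr}(TD)\kappa$$
is a $\mathfrak g$-valued polynomial. Applying $\mathsf E+\mathsf C$ to its entries shows that $A^2T+TA^2\in\mathfrak g$ for all $A,T\in\mathfrak g$. Now take $T=A$.

*The case $d=4$.* By Proposition 11 we may suppose that the pair is minimal. By Proposition 7 we may normalize $\Delta\kappa$ to be (9).

Write $A=\sum A_i$ with $A_i\in\mathfrak s_i$. The variable in (9) is $M=\sum t_iA_i$, where $t_i>0$ is the ratio of $\beta$ to $(\,,)'$ on $\mathfrak s_i$. By Lemma 6, the left side of (II) is $\mathfrak g$-valued. The right side is $M^2A+\frac12(M,M)'A$. So $M^2A\in\mathfrak g$.

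The $A_i$ commute, and every monomial $A_iA_jA_k$ occurs in $M^2A$ with a positive coefficient. Separating multihomogeneous components shows that each such monomial lies in $\mathfrak g$. Hence $A^3\in\mathfrak g$. ∎

**Proof of Theorem A.**

(1) For a reducible elementary pair, invariance under the centre forces every solution to be mixed. Propositions 7, 8 and 12 therefore give the upper bounds. Existence comes from Lemma 2, the bracket of $\mathfrak L$, formula (9), and the invariant symplectic forms.

(2) Let $(\mathfrak h,W)$ be an elementary summand. Its irreducible constituents occur in $V$ with multiplicity one. Any one of them, say $U$, determines $W$: it is $U$ if $U$ is self-dual, and $U\oplus U^*$ otherwise. In turn, $\mathfrak h$ is the annihilator of the other isotypic components of $V$. So distinct elementary summands have no constituent in common, and they all split off simultaneously. This proves existence and uniqueness of the decomposition.

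Invariant bilinear forms respect this decomposition, because each $V_j$ with $j\ge1$ is self-dual. This settles degree $0$. Solutions for a summand extend by zero to solutions for the whole pair. It remains to show that every solution of degree $d\ge1$ is a sum of solutions for elementary summands.

Write $V=\bigoplus U_k$ with each $U_k$ irreducible. The torus that rescales the $U_k$ independently commutes with $\mathfrak g$, so it acts on $\mathcal J_d$. We may therefore assume that $\kappa\ne0$ is a weight vector for this torus. Then $\kappa$ pairs only $U_k$ with $U_l$, for some $k$ and $l$, possibly equal.

Put $W=U_k+U_l$, and let $W'$ be the sum of the other summands. Taking $z\in W'$ in (1) and using (2), we see that $\kappa$ has values in $S\mathfrak h$, where $\mathfrak h$ is the ideal annihilating $W'$.

This ideal embeds in the image $\mathfrak q$ of $\mathfrak g$ in $\mathfrak{gl}(W)$, and $\kappa$ is a basic solution for $(\mathfrak q,W)$. By Lemma 9, $\mathfrak h=\mathfrak q$. So $(\mathfrak h,W)$ is a direct summand. It is elementary by Propositions 7, 8, 10 and 11.

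(3) The operator $D$ is $S\mathfrak n$-linear, and $\mathfrak n$ acts only on the factor $S\mathfrak n$ of $S\mathfrak n\otimes S\mathfrak g$. The claim follows from Lemma 1. ∎

**Proof of Corollary B.** By Theorem A, the algebra is the tensor product of the algebras of the summands. Collect the summands with constant $\kappa$ into one factor. Consider an elementary pair and a solution of top degree $d\ge1$. Rescaling $V$ normalizes its top coefficient.

Suppose that $d=1$. A constant term can occur only if $V=U\oplus U^*$. By the proof of Proposition 8, it is removed by a shift $A\mapsto A+t\operatorname{tr}_UA$. The algebra is then $\mathcal U(\mathfrak L)=\mathcal U(\mathfrak L,0)$.

Suppose that the pair is classical and $d\ge2$. For $\mathfrak{gl}_n$, first remove the term of degree $d-1$ by the same kind of shift. The main theorem of [LT] and [Ts, Theorem 5.1] say that making the remaining lower coefficients central variables gives $\mathcal U(\mathfrak L,e)$. In the three cases, $\mathfrak L$ is $\mathfrak{sl}_{n+d}$, $\mathfrak{sp}_{2n+d}$ or $\mathfrak{so}_{n+d}$. The only nontrivial Jordan block of $e$ has size $d$.

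Suppose that the pair is minimal, and let $e$ be a long root vector of $\mathfrak L$. Premet [Pr, Theorem 1.1] presents $\mathcal U(\mathfrak L,e)$ by PBW generators $\mathfrak g$, $V$ and the central Casimir element $C$. Besides the relations of $TV\rtimes\mathcal U(\mathfrak g)$, the relations are
$$[u,v]=\tfrac12\omega(u,v)C+\kappa'(u,v),$$
where $\kappa'$ has values in $\mathcal U(\mathfrak g)$ of degree at most $2$.

In his formula, the quadratic part of $\kappa'$ is a nonzero multiple of $\omega(M^2u,v)$ plus a multiple of $(M,M)'\omega(u,v)$. It is nonzero, since by Lemma 4 the matrix $M^2$ is not always scalar. By Theorem A, specializing $C$ and rescaling $V$ gives every solution of top degree $2$. ∎

## 7. The group case

We use standard facts about a possibly disconnected reductive group. Its closed conjugacy classes are the semisimple ones, and their centralizers are reductive. These centralizers form finitely many conjugacy classes of subgroups [Lu].

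A semisimple $s$ lies in the centre of its centralizer $Z$, and this centre is diagonalizable. The spaces $V^s$ and $\operatorname{im}(1-s)$ are sums of its weight spaces. Hence:

$(*)$ The triples $(Z,\operatorname{im}(1-s),V^s)$ form finitely many $G$-orbits.

Let $\mathcal M$ be the quotient of $\mathcal O(G)\otimes\wedge^2V$ by the submodule generated by the elements
$$\sum_{\rm cyc}\ell((1-g)z)\,x\wedge y,\qquad\ell\in V^*,\quad x,y,z\in V.$$
The solutions of (J) are the linear functionals on $\mathcal M$. Thus $\mathcal J(G,V)=(\mathcal M^G)^*$, and $\operatorname{Av}$ is restriction to $\mathcal M^G$.

Let $s$ be semisimple, with centralizer $Z$. A *local solution at $s$* is a $Z$-equivariant solution of (J) whose values are distributions on $sZ^0$ supported at $s$.

**Lemma 13.** *For every nonzero $\theta\in\mathcal M^G$ there is a local solution $\nu$ with $\nu(\theta)\ne0$.*

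*Proof.* The support of $\theta$ is closed and stable under conjugation, so it contains a semisimple element $s$. The conjugation map $G\times sZ^0\to G$ is smooth at $(1,s)$, because $\operatorname{Ad}s$ is semisimple. By flatness, the pullback of $\theta$ has a nonzero germ at $(1,s)$.

Let $\mathcal M'$ and $\theta'$ be the restrictions to $sZ^0$. By equivariance, the pullbacks of $\mathcal M$ and $\theta$ are identified with the pullbacks of $\mathcal M'$ and $\theta'$ under the second projection. So $\theta'$ has a nonzero germ at $s$.

By Krull's intersection theorem, $\theta'$ is nonzero in $\mathcal M'/\mathfrak m_s^k\mathcal M'$ for some $k$. It is an invariant vector in this finite-dimensional representation of the reductive group $Z$. Hence some invariant functional is nonzero on it. ∎

Write a local solution as the pushforward of a form $\bar\nu:\wedge^2V\to S\mathfrak z$ under $A\mapsto se^A$, where $\mathfrak z=\operatorname{Lie}Z$.

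**Lemma 14.** *Let $\nu\ne0$ be a local solution at an element $s$ that acts nontrivially on $V$. Then $\operatorname{rk}(1-s)=2$, and*
$$\bar\nu=f\otimes\omega_s\quad\text{with }f\in S\mathfrak a,\qquad\text{where }\mathfrak a=\{A\in\mathfrak z:AV^s=0\}.$$

*Proof.* Put $P=\operatorname{im}(1-s)$. The power series $1-se^A$ preserves $P$ and $V^s$, and it is invertible on $P$.

Since $s$ acts trivially on $S\mathfrak z$, equivariance gives $\bar\nu(V^s,P)=0$. Equation (J) with $x,y\in V^s$ and $0\neq z\in P$ then gives $\bar\nu(V^s,V^s)=0$. Hence $\dim P\ge2$.

For $x,y,z\in P$, equation (J) is equivalent to $\sum_{\rm cyc}z\otimes\bar\nu(x,y)=0$. If $\dim P\ge3$, this forces $\bar\nu=0$. So $\dim P=2$ and $\bar\nu=f\otimes\omega_s$.

Finally, take $x,y\in P$ and $z\in V^s$. As in Lemma 1, we get $Dz\cdot f=0$, and (2) applies. ∎

The proofs of Theorems C and D use the following reduction. In each theorem, the proposed space of solutions is the image of the transpose of a linear map $\mathcal M^G\to\mathcal Y$. Here $\mathcal Y$ is a finite direct sum of copies of $\mathbb C$, $\mathcal O(\mathbb C^\times)$, $\mathcal O(N)$ and the $\mathcal O(G(s_i))$. The transpose is surjective if this map is injective. By Lemma 13, it therefore suffices to show that the proposed space contains $\operatorname{Av}\nu$ for every local solution $\nu$.

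**Proof of Theorem D.** The form $\mu*\kappa$ satisfies (J), because the matrix coefficients of $V$ are invariant under translation by $N$. The form $\phi\otimes\omega_{s_i}$ satisfies (J) by the first argument in Lemma 2.

Let $\nu\neq0$ be a local solution at $s$. If $s\notin N$, Lemma 14 shows that $\nu\in\mathcal O(G(s))^*\otimes\omega_s$. So $\operatorname{Av}\nu$ is of the second kind.

Let $s\in N$. The ideal $\bar{\mathfrak g}$ is centralized by $N$, so $\mathfrak z=(\operatorname{Lie}N)^s\oplus\bar{\mathfrak g}$. By Lemma 1, $\nu$ is a sum of terms $\mu*\kappa$ with $\mu\in\mathcal O(N)^*$ and $\kappa\in\mathcal J_d(\bar{\mathfrak g},V)$. The terms with $d\le2$ give solutions of the first kind.

For $d\ge3$, Theorem A lets us assume that $\kappa$ is the $\bar{\mathfrak g}$-invariant projection of $h^d\otimes\omega_h$ for a classical summand. Since $\mu$ is $\bar{\mathfrak g}$-invariant,
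$$\operatorname{Av}(\mu*\kappa)=\operatorname{Av}\big((\mu*h^d)\otimes\omega_h\big).$$
Here $\mu*h^d$ is a distribution on $G(s')$, where $s'$ is the semisimple part of $\exp h$. So this is a solution of the second kind. ∎

**Proof of Theorem C.** Put
$$\mathcal T=(\wedge^2V_0^*)^{\mathfrak g_0}\oplus\bigoplus_{j\ge1}\widehat{\mathcal J}_j.$$
The decomposition in Theorem A is canonical. The element $h$ of a classical summand is unique up to conjugacy and sign. Hence $G/G^0$ acts on $\mathcal T$, and $\operatorname{Av}\mathcal T=\mathcal T^{G/G^0}$.

Let $s$ be semisimple with $\operatorname{rk}(1-s)=2$, and suppose that
$$\det(s|_{P_s})=1,\qquad\operatorname{tr}(\mathfrak z|_{P_s})=0.\tag{11}$$
The algebra $\mathfrak a$ of Lemma 14 is the Lie algebra of a normal subgroup of $Z$, and such a subgroup is reductive. Since $\mathfrak a\subset\mathfrak{sl}(P_s)$, it is zero, a Cartan subalgebra of $\mathfrak{sl}(P_s)$, or all of $\mathfrak{sl}(P_s)$.

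We claim that $\mathfrak a\neq0$ if and only if $s$ lies in a classical $G_j$. If $\mathfrak a\ne0$, it contains an element $h$ with eigenvalues $1,-1,0,\dots,0$. Since $h$ commutes with $s$, we have $s=t_0^h$ for some $t_0$. A Cartan subalgebra of $\mathfrak g$ containing $h$ therefore lies in $\mathfrak z$. By (11) and Lemma 3, $h$ lies in a classical $\mathfrak g_j$, and $s\in G_j$. Conversely, if $s$ lies in a classical $G_j$, then it has the form $t_0^h$ for such an $h$, and $h\in\mathfrak a$.

*Finiteness.* For $[s]\in\Sigma$, condition (11) holds, so $\mathfrak a=0$. Thus $s$ lies in the finite group $\{g\in Z:g|_{V^s}=1\}$. By $(*)$, the set $\Sigma$ is finite.

*Spanning.* A local solution at $1$ lies in $\mathcal T$, by Theorem A and Lemma 2. Let $\nu\ne0$ be a local solution at $s\ne1$, so that $\bar\nu=f\otimes\omega_s$.

The element $f$ transforms under $Z$ by the character $\wedge^2P_s$. Now $s$ acts trivially on $S\mathfrak z$, and $S\mathfrak z$ contains no nontrivial one-dimensional $\mathfrak z$-module. So (11) holds. There are three cases.

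- If $\mathfrak a=0$, then $f$ is a constant. Hence $[s]\in\Sigma$, and $\nu$ is a multiple of $\delta_s\otimes\omega_s$.
- If $\mathfrak a=\mathbb Ch$, then $\nu$ is $\omega_h$ times a distribution on the torus $\{t^h\}$. Hence $\operatorname{Av}\nu\in\operatorname{Av}\widehat{\mathcal J}_j$.
- If $\mathfrak a=\mathfrak{sl}(P_s)$, then $f$ is $SL(P_s)$-invariant. It is therefore the $SL(P_s)$-average of a polynomial in $h$. This group fixes $s$ and $\omega_s$, so again $\operatorname{Av}\nu\in\operatorname{Av}\widehat{\mathcal J}_j$.

*Directness.* Let $[s]\in\Sigma$. A generator of $\wedge^2P_s$ is $Z$-invariant, so it defines an equivariant map from the closed class $G/Z$ to $\wedge^2V$. By reductivity, this map extends to an equivariant regular map on $G$. The solution $\operatorname{Av}(\delta_s\otimes\omega_s)$ is nonzero on the extension.

The union of $\{1\}$, the classical groups $G_j$ and the other classes in $\Sigma$ is closed, stable under conjugation, and disjoint from $[s]$. Choose an invariant regular function $\psi$ that vanishes on this union and equals $1$ on $[s]$.

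Multiplication by $\psi^3$ fixes $\operatorname{Av}(\delta_s\otimes\omega_s)$. It kills $\mathcal T$ and the solutions attached to the other classes. So the sum is direct. ∎

**Example.** Let $G$ be the image of $SL_2\times O_n$ in $GL(\mathbb C^2\otimes\mathbb C^n)$, with $n\ge3$. The pair is minimal, and $\Sigma$ consists of the class of orthogonal reflections. So $\mathcal J(G,V)$ has dimension $3$. Two parameters come from the minimal W-algebra of $\mathfrak{so}_{n+4}$. The third is a reflection term of Cherednik type.
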